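\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,tikz}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\SG}{\mathrm{SG}}
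\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Eff}{\mathrm{Eff}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Dunb}{D_{\mathrm{unb}}}
\newcommand{\tD}{\widetilde{\Delta}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\git}{/\!/}
\newcommand{\cone}[1]{\langle #1\rangle}

\begin{document}

\title[Conics in generalized Grassmannians]{Mori's program for the moduli space of conics in every generalized Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Mori chambers and the birational models of Kontsevich's space of degree 2 stable maps to an arbitrary rational homogeneous variety of Picard number one, including the cases in which this space is not spherical. For every ordinary Grassmannian we identify the models with moduli spaces and incidence varieties. This extends the theorem of Chung and Moon on the Grassmannian of lines.
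\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Conics in homogeneous varieties}

Conics in Grassmannians are used to construct hyperk\"ahler manifolds (\cite{IM11}) and to study double symmetroids (\cite{HT15}). In such applications one has to move between different models of a space of conics. Let $X$ be a \emph{generalized Grassmannian}, that is, a rational homogeneous projective variety of Picard number one, and assume $\dim X\ge 2$. Mori's program for $\bM:=\overline{\mathrm M}_{0,0}(X,2)$ asks for the models
\[
\bM(D):=\mathrm{Proj}\bigoplus_{m\ge0}\rH^0(\bM,\cO(mD))
\]
and for the decomposition of the effective cone $\Eff(\bM)$ into Mori chambers.

For $X=\Gr(k,V)$, Chen and Coskun found the stable base loci and the models of nef divisors (\cite{CC10}). Chung and Moon completed the program for the Grassmannian of lines (\cite[Theorem 1.1]{CM17}), and Corniani and Massarenti did so for Lagrangian Grassmannians (\cite{CoM22}). For projective spaces and the relation with complete quadrics, see \cite{CCM21}. Following work of Kwon on adjoint varieties (\cite{Kwo23}), Kwon and Perrin recently proved that the space of conics in $G/P$ is spherical exactly when $P$ corresponds to a long root (\cite{KP26}). In that case it is a Mori dream space. Sphericity does not by itself give the chambers, and it fails for symplectic Grassmannians and for two varieties of type $F_4$.

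\subsection{Main results}

We carry out the program for every $X$. Let $G$ be the simply connected cover of $\mathrm{Aut}^0(X)$ and let $\alpha$ be the simple root defining $X$. Let $N$ be the set of neighbors of $\alpha$ in the Dynkin diagram, and put $m_\beta:=-(\alpha,\beta^\vee)$ for $\beta\in N$. The codimension two Schubert varieties $\Sigma_\beta\subset X$ are indexed by $N$. Let $H_\beta$, $T$ and $\Delta$ be the divisors of conics which meet $\Sigma_\beta$, are tangent to a hyperplane section, and have reducible domain, respectively. We use the notation
\[
D_{\beta,j}:=H_\beta-\tfrac j2T,\qquad D=\sum_{\beta\in N}d_\beta H_\beta-\tfrac t2T .
\]

If $\alpha$ is long, the lines through a point of $X$ form a product $\prod_{\beta\in N}\cC_\beta$ of irreducible Hermitian symmetric spaces (\cite{LM03}). Let $r_\beta$ be the rank of $\cC_\beta$. If $\alpha$ is short, there are three possibilities.
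\begin{itemize}
\item $X=\SG(k,2n)$ with $2\le k\le n-1$. Put $(\beta_-,\beta_+)=(\alpha_{k-1},\alpha_{k+1})$ and $(r_-,r_+)=(1,1)$.
\item $X=F_4/P_3$. Put $(\beta_-,\beta_+)=(\alpha_4,\alpha_2)$ and $(r_-,r_+)=(1,2)$.
\item $X=F_4/P_4$. Here $N=\{\alpha_3\}$, and we put $r_{\alpha_3}=2$.
\end{itemize}
In the first two cases we write $\pm$ for the index $\beta_\pm$, and set $E:=H_+-H_-$. In the second we also set $F:=E+D_{+,2}$.

\begin{theorem}\label{thm:main}
For every generalized Grassmannian $X$, the variety $\bM$ is a Mori dream space. The classes $T$ and $H_\beta$ form a basis of $\mathrm N^1(\bM)$, and $\Delta=2T-\sum m_\beta H_\beta$.
\begin{enumerate}
\item Suppose that $\alpha$ is long or $X=F_4/P_4$. Then $\Eff(\bM)=\cone{\Delta,D_{\beta,r_\beta}:\beta\in N}$. The Mori chambers are the regions into which the hyperplanes
\[
t=\sum_{\beta\in N}j_\beta d_\beta,\qquad j_\beta\in\{0,\dots,r_\beta\},
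\]
cut the cone $\Omega:=\cone{T,D_{\beta,r_\beta}:\beta\in N}$, together with the joins of $\Delta$ with those facets of these regions on which some $d_\beta$ vanishes.
\item Suppose that $X=\SG(k,2n)$ with $2\le k\le n-1$. Then $\Eff(\bM)=\cone{\Delta,D_{-,1},E}$. The Mori chambers are the $15$ regions cut out by the cones spanned by two of the classes $\Delta$, $T$, $E$, $D_{\pm,j}$ $(0\le j\le r_\pm)$.
\item Suppose that $X=F_4/P_3$. Then $\Eff(\bM)=\cone{\Delta,D_{-,1},D_{+,2}}$. The Mori chambers are the $21$ regions cut out by the cones spanned by two of the classes $\Delta$, $T$, $E$, $F$, $D_{\pm,j}$ $(0\le j\le r_\pm)$, where $\cone{F,T}$, $\cone{F,H_+}$ and $\cone{F,D_{-,1}}$ are omitted.
\end{enumerate}
\end{theorem}

In Item (1), the tuple $(r_\beta)$ is $(1)$, $(2)$, $(3)$, $(1,1)$, $(1,2)$ or $(1,1,1)$, and the number of chambers is $3$, $4$, $5$, $9$, $14$ or $34$ accordingly. Examples are $\mathrm{LG}(n,2n)$, $E_7/P_7$, $E_8/P_8$, $\Gr(3,7)$, $\mathrm{OG}(3,11)$ and $E_6/P_4$. Items (2) and (3) are drawn in Figure \ref{fig}.

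\begin{figure}[ht]
\begin{tikzpicture}[font=\scriptsize,line width=0.3pt]
\coordinate (A) at (3.1,5.2); \coordinate (B) at (0,0); \coordinate (C) at (6.2,0);
\coordinate (T) at (barycentric cs:A=1,B=1,C=1);
\coordinate (Hm) at (barycentric cs:A=1,B=2,C=1);
\coordinate (Hp) at (barycentric cs:A=1,B=2,C=3);
\coordinate (D) at (barycentric cs:B=1,C=2);
\draw (A)--(B)--(C)--cycle (A)--(T) (A)--(Hm) (A)--(Hp) (A)--(D)
 (B)--(T)--(C) (T)--(D) (C)--(Hm)--(D) (B)--(Hp);
\node[above] at (A) {$\Delta$}; \node[below] at (B) {$D_{-,1}$};
\node[below] at (C) {$E$}; \node[below] at (D) {$D_{+,1}$};
\node[above left] at (T) {$T$}; \node[above left] at (Hm) {$H_-$};
\node[right] at (Hp) {$H_+$};
\end{tikzpicture}
\begin{tikzpicture}[font=\scriptsize,line width=0.3pt]
\coordinate (A) at (3.1,5.2); \coordinate (B) at (0,0); \coordinate (C) at (6.2,0);
\coordinate (T) at (barycentric cs:A=1,B=1,C=1);
\coordinate (Hm) at (barycentric cs:A=1,B=2,C=1);
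\coordinate (Hp) at (barycentric cs:A=2,B=2,C=3);
\coordinate (D) at (barycentric cs:A=1,B=1,C=2);
\coordinate (E) at (barycentric cs:A=1,C=2);
\coordinate (F) at (barycentric cs:A=1,C=3);
\draw (A)--(B)--(C)--cycle (A)--(T) (A)--(Hm) (A)--(Hp) (A)--(D)
 (B)--(T)--(C) (T)--(E)--(Hm)--(F) (Hm)--(C) (Hp)--(B)--(E);
\fill (Hp) circle (1.2pt) (D) circle (1.2pt);
\node[above] at (A) {$\Delta$}; \node[below] at (B) {$D_{-,1}$};
\node[below] at (C) {$D_{+,2}$}; \node[right] at (E) {$E$}; \node[right] at (F) {$F$};
\node[above left] at (T) {$T$}; \node[above left] at (Hm) {$H_-$};
\end{tikzpicture}
\caption{Mori chambers for $\SG(k,2n)$ and $F_4/P_3$. The two dots are $H_+$ (nearer to $T$) and $D_{+,1}$.}\label{fig}
\end{figure}

The models come from explicit linear systems. Let $R$ be the Cox ring of the moduli stack and let $\delta\in R$ be the equation of $\Delta$. The \emph{normalized image} of a rational map from $\bM$ is the normalization of the closure of its image in the field $\CC(\bM)$.

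\begin{theorem}\label{thm:cox}
\begin{enumerate}
\item If $\alpha$ is long, then $R$ is generated by $\delta$ and one irreducible $G$-module in each of the classes $T$ and $D_{\beta,j}$, $0\le j\le r_\beta$. Their highest weights are $2\varpi_\alpha$ and $2\varpi_\beta-j\varpi_\alpha-\mu_{\beta,j}$ (Section \ref{ssec:long}). Their highest weight vectors and $\delta$ freely generate the ring of invariants of a maximal unipotent subgroup.
\item If $\alpha$ is short and $X\ne F_4/P_4$, then $R$ is finite over the subring generated by $\delta$ and irreducible $G$-modules with the classes and highest weights of Table \ref{tbl}.
\end{enumerate}
In both cases, for $m$ sufficiently divisible, $\bM(D)$ is the normalized image of the map given by the monomials of class $mD$ in these generators.
\end{theorem}

For $F_4/P_4$, the four chambers give the contraction of $\Delta$, the space $\bM$, the Hilbert scheme of conics, and a $\Gr(3,9)$-bundle over $E_6/P_6$ (Section \ref{ssec:F4P4}).

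\subsection{Application to ordinary Grassmannians}

For a general $X$ we do not claim a modular meaning for each model. For $X=\Gr(k,V)$ we can be more concrete. By \cite{CM17}, the remaining range is $3\le k\le\dim V-3$. In the notation of \cite{CC10}, the $H_\beta$ are $H_{\sigma_{1,1}}$ and $H_{\sigma_2}$, and
\[
\Dunb=H_{\sigma_{1,1}}-\tfrac12T,\qquad D_{\deg}=H_{\sigma_2}-\tfrac12T,\qquad P=H_{\sigma_{1,1}}+H_{\sigma_2}-\tfrac12T .
\]
The five chambers in $\Omega$ are
\[
\begin{gathered}
\cone{T,H_{\sigma_{1,1}},H_{\sigma_2}},\quad\cone{P,H_{\sigma_{1,1}},H_{\sigma_2}},\quad\cone{P,\Dunb,D_{\deg}},\\
\cone{P,H_{\sigma_{1,1}},\Dunb},\quad\cone{P,H_{\sigma_2},D_{\deg}}.
\end{gathered}
\]
To each of their six rays $\rho$ we attach a rational map $\phi_\rho$, whose value at a general conic $C$ is as follows.
\begin{center}
\begin{tabular}{c|l}
$T$ & the dual conic, in $\PP(\Sym^2\wedge^kV)$\\
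$H_{\sigma_2}$ & the Chow form of the quadric $\bigcup_{\Lambda\in C}\PP\Lambda\subset\PP V$\\
$H_{\sigma_{1,1}}$ & the Chow form of the quadric $\bigcup_{\Lambda\in C}\PP\Lambda^\perp\subset\PP V^*$\\
$P$ & the plane of $C$, in $\Gr(3,\wedge^kV)$\\
$D_{\deg}$ & the span $\sum_{\Lambda\in C}\Lambda\in\Gr(k+2,V)$\\
$\Dunb$ & the kernel $\bigcap_{\Lambda\in C}\Lambda\in\Gr(k-2,V)$
\end{tabular}
\end{center}
We write $\cS_i$ for a tautological subbundle of rank $i$.

\begin{theorem}\label{thm:Gr}
Let $3\le k\le\dim V-3$. Write an effective class as $D=D'+c\Delta$ with $D'\in\Omega$ and $c\ge0$ minimal. Let $\kappa$ be the face of one of the five chambers whose relative interior contains $D'$. Then $\bM(D)$ is the incidence variety obtained as the normalized image of $\prod_{\rho\subset\kappa}\phi_\rho$. In particular:
\begin{enumerate}
\item If $\kappa=\cone{P,H_{\sigma_{1,1}},H_{\sigma_2}}$, it is the Hilbert scheme of conics.
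\item If $\kappa=\cone{H_{\sigma_2},D_{\deg}}$, it is the relative moduli space $\PP(\cS_{k+2}^*\otimes\mathfrak{gl}_2)\git\SL_2\times\SL_2$ of Kronecker modules over $\Gr(k+2,V)$.
\item If $\kappa=\cone{P,H_{\sigma_2},D_{\deg}}$, it is a bundle over $\Gr(k+2,V)$ whose fiber is the Hosono--Takagi model $\widetilde\bG$ of the space of conics in $\Gr(k,k+2)$ (\cite{HT15}).
\item The cones $\cone{H_{\sigma_{1,1}},\Dunb}$ and $\cone{P,H_{\sigma_{1,1}},\Dunb}$ give the spaces in (2) and (3) for $\Gr(\dim V-k,V^*)$.
\item If $\kappa=\cone{P,\Dunb,D_{\deg}}$, it is the bundle $\Gr(3,\wedge^2(\cS_{k+2}/\cS_{k-2}))$ over $\mathrm{Fl}(k-2,k+2;V)$.
\item The cones $\cone{\Dunb,D_{\deg}}$, $\cone{\Dunb}$, $\cone{D_{\deg}}$ and $0$ give $\mathrm{Fl}(k-2,k+2;V)$, $\Gr(k-2,V)$, $\Gr(k+2,V)$ and a point.
\end{enumerate}
\end{theorem}

\subsection{Structure of paper}

The method is to compute on the boundary, where a conic is a pair of lines. It makes no use of sphericity. Section \ref{sec:div} treats divisor classes. Section \ref{sec:bdry} determines the sections on $\Delta$, and Section \ref{sec:cox} extends enough of them to prove Theorem \ref{thm:cox}. Theorems \ref{thm:main} and \ref{thm:Gr} are proved in Sections \ref{sec:mori} and \ref{sec:app}.

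\subsection{Notation}

The ground field is $\CC$, and $\cone{\cdots}$ denotes a convex cone. Simple roots are numbered as in Bourbaki, and $\varpi_\gamma$ is the fundamental weight of $\gamma$. Fix a maximal torus and a Borel subgroup $B$ containing it, with unipotent radical $U$. Let $P_\alpha=LU^\alpha\supset B$ be the maximal parabolic subgroup of $\alpha$, with Levi factor $L$, and let $P^-_\alpha$ be its opposite. We write $X=G/P_\alpha^-$, with base point $o$. The highest weight vector $w\in\rH^0(X,\cO(1))$ vanishes exactly off the cell $U^\alpha o$. The coefficient of $\alpha$ defines a grading $\fg=\bigoplus\fg_i$, and $T_oX=\bigoplus_{i>0}\fg_i$. Eigenvectors in graded rings are always taken to be homogeneous.

\section{Divisor classes}\label{sec:div}

The stack $\cM=\overline{\cM}_{0,0}(X,2)$ is smooth and irreducible, and $\bM$ is projective and $\mathbb Q$-factorial (\cite{FP97,KP01}). Let $\pi$ be the projection of the universal curve and $ev$ the evaluation map. Let $\cC\subset\PP(T_oX)$ be the smooth variety of lines through $o$. Let $\ell\in\cC$ be the line tangent to $\fg_\alpha$, and put $\cC_0:=L\cdot\ell$. Then
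\[
\Delta=[\tD/\iota],\qquad \tD:=G\times_{P_\alpha^-}(\cC\times\cC),
\]
where $\iota$ exchanges the two lines. Let $\Delta_o:=[\cC\times\cC/\iota]$ be the locus with node at $o$. For $D\in\Pic(\cM)$, let $\chi(D)$ be the weight of the fiber of $D$ at $\xi_0:=(\ell,\ell)\in\tD$.

\begin{definition}
\begin{enumerate}
\item Let $\Sigma_\beta:=\overline{Bs_\beta s_\alpha o}$ and $H_\beta:=\pi_*ev^*\Sigma_\beta$, with equation $h_\beta$.
\item Let $T$ be the reduced divisor of maps $f$ such that $f^*w$ does not have exactly two simple zeros. Its equation is $s_T$.
\item The bundle $\omega_\pi\otimes ev^*\cO(1)$ is trivial on the fibers of $\pi$. Let $W$ be its push-forward.
\item Let $P:=\det\pi_*ev^*\cO(1)$.
\end{enumerate}
\end{definition}

By Kleiman's transversality theorem, $T$ and $H_\beta$ are base point free.

\begin{lemma}\label{lem:chart}
Let $\cM^\circ:=\cM\setminus\bigcup H_\beta$. Then $\Pic(\cM^\circ)=\ZZ W$, and $T\cap\cM^\circ$ is a prime divisor of class $2W$. Every section of a power of $W$ on $\Delta\cap\cM^\circ$ extends to $\cM^\circ$.
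\end{lemma}

\begin{proof}
Let $Q\supset B$ be the parabolic subgroup whose Levi factor has the simple roots outside $N$. Then $X^\circ:=X\setminus\bigcup\Sigma_\beta=Bo\cup Bs_\alpha o=Qo$, and its quotient by the unipotent radical of $Q$ is $\ell$. The central series of this radical factors $X^\circ\to\ell$ into torsors under pull-backs of vector bundles $\mathcal N_i$ on $\ell$. Each $\mathcal N_i$ is a quotient of a trivial bundle.

For $\tau\in\rH^0(\ell,\cO(2))$, possibly zero, let $C_\tau=\{u^2=\tau\}$ be the associated double cover of $\ell$. We have $\rH^1(C_\tau,\mathcal N_i)=\rH^1(\ell,\mathcal N_i\oplus\mathcal N_i(-1))=0$. Hence the pairs consisting of $\tau$ and a lift $C_\tau\to X^\circ$ form an iterated torsor under trivial vector bundles over $\CC^3$. This is an affine space $\mathbf A$.

The degree two stable maps to $\ell$ are the $C_\tau$ with $\tau\neq0$, up to rescaling $u$. Therefore
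\[
\cM^\circ=[(\mathbf A\setminus\{\tau=0\})/\CC^*].
\]
By adjunction, $W$ corresponds to the generating character for which $\tau$ has degree two. The divisor $T$ is given by the vanishing of $\tau$ at the point $w=0$ of $\ell$, and $\Delta$ is given by $\mathrm{disc}\,\tau=0$. The locus $\tau=0$ has codimension three in $\mathbf A$, and codimension two in the normal hypersurface $\mathrm{disc}\,\tau=0$. All the assertions follow.
\end{proof}

\begin{proposition}\label{prop:pic}
The divisors $T$ and $H_\beta$ are distinct and prime. The classes $W$ and $H_\beta$ form a basis of $\Pic(\cM)$, with $\chi(W)=\varpi_\alpha$ and $\chi(H_\beta)=2\varpi_\beta$. Moreover
\[
T=2W,\qquad\Delta=4W-\sum m_\beta H_\beta,\qquad P=\sum m_\beta H_\beta-W .
\]
\end{proposition}

\begin{proof}
Since $ev$ is a locally trivial fibration with irreducible fibers, $H_\beta$ has irreducible support. On the flag variety $G\cdot\ell$, the lines meeting $\Sigma_\beta$ form the Schubert divisor of weight $\varpi_\beta$, with multiplicity one. So $\chi(H_\beta)=2\varpi_\beta$, and $H_\beta$ restricts on $\cC_0\times\cC_0$ to the sum of the corresponding Schubert divisors of the two factors. In particular $H_\beta$ is reduced, and the $H_\beta$ are independent on $\cC\times\cC$. Lemma \ref{lem:chart} now gives the basis.

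The residue on the first branch trivializes $\omega_\pi$ along the node. Thus $W|_{\tD}$ is the pull-back of $\cO_X(1)$, and $\chi(W)=\varpi_\alpha$. The divisor $T$ is disjoint from $\Delta_o$, so it contains no $H_\beta$ and is prime. The class $T-2W$ is a combination of the $H_\beta$ which is trivial on $\cC\times\cC$, so it is zero.

Finally, $\chi$ is injective and $\alpha=2\varpi_\alpha-\sum m_\beta\varpi_\beta$. The normal space of $\Delta$ at $\xi_0$ is $(T_o\ell)^{\otimes2}$, so $\chi(\Delta)=2\alpha$. The normalization sequence of the domain gives $\chi(P)=2(2\varpi_\alpha-\alpha)-\varpi_\alpha$. This yields the last two formulas.
\end{proof}

Let $R$, $S$ and $\tS$ be the direct sums, over $D\in\Pic(\cM)$, of the spaces of sections of $D$ on $\cM$, $\Delta$ and $\tD$. Then
\[
R/\delta R\subset S=\tS^{\iota}.
\]
The residues on the two branches are opposite. Hence, on $\cC\times\cC$, the involution $\iota$ acts on sections of $\sum d_\beta H_\beta-tW$ as $(-1)^t$ times the exchange of the factors.

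\begin{definition}
For a $B$-eigenvector $s$ of class $D$ and weight $\lambda$ in one of these rings, put $\mu(s):=\chi(D)-\lambda$. The \emph{depth} of $s$ is the coefficient of $\alpha$ in $\mu(s)$.
\end{definition}

We have $\mu(h_\beta)=\mu(s_T)=0$ and $\mu(\delta)=2\alpha$. In general $\mu(s)$ is a nonnegative combination of simple roots. On $\tD$ this is seen from the leading term of $s$ at $\xi_0$, because the tangent weights there are positive roots $\gamma$ of $T_oX$ or differences $\gamma-\alpha$. On $\cM$ one first divides $s$ by a power of $\delta$.

\begin{lemma}\label{lem:support}
Let $\Theta\ni\alpha$ be a connected set of simple roots with Levi subgroup $L_\Theta$. Let $\cM_\Theta\subset\cM$ be the space of maps to $L_\Theta o$, and let $s\in R$ be a $B$-eigenvector. The $G$-module generated by $s$ restricts on $\cM_\Theta$ to the $L_\Theta$-module generated by $s|_{\cM_\Theta}$. This restriction is zero unless $\mu(s)\in\ZZ\Theta$.
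\end{lemma}

\begin{proof}
Let $D$ be the class of $s$. The connected center of $L_\Theta$ acts trivially on $\cM_\Theta$, and by $\chi(D)$ on the restriction of $D$. So a weight vector restricts to zero unless its weight lies in $\chi(D)+\mathbb Q\Theta$. The weights of our module are $\chi(D)-\mu(s)-\nu$, where both $\mu(s)$ and $\nu$ are nonnegative combinations of simple roots. Both must therefore be supported in $\Theta$.
\end{proof}

\section{Sections on the boundary}\label{sec:bdry}

\subsection{Reduction to pairs of lines through a point}

A $U^\alpha$-invariant section on $\tD$ is determined by its class and its restriction to $\cC\times\cC$. Put
\[
I:=\bigoplus_{d\in\ZZ^N}\rH^0\Bigl(\cC\times\cC,\sum d_\beta H_\beta\Bigr)^{U\cap L},
\]
and define $\mu$ on its eigenvectors as above. The root vector $e_{-\alpha}$ commutes with $U\cap L$, so it acts on $I$ as a locally nilpotent derivation $\partial$. Let $\deg_\partial v$ be the largest $i$ with $\partial^iv\ne0$.

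\begin{lemma}\label{lem:rees}
An eigenvector $v\in I$ of degree $d$ extends to a $U$-invariant section of $\sum d_\beta H_\beta-tW$ on $\tD$ if and only if
\[
t\le t(v):=-(\mu(v),\alpha^\vee)-\deg_\partial v .
\]
Thus $\tS^U$ is the Rees algebra of $I$ for the filtration by $\deg_\partial$, with Rees parameter $w$.
\end{lemma}

\begin{proof}
Let $D$ be the class in question and $\lambda=\chi(D)-\mu(v)$. By Frobenius reciprocity, $v$ extends if and only if $\lambda$ is dominant and there is a $P_\alpha^-$-map, equivalently a $B^-$-map, $V(\lambda)\to\rH^0(\cC\times\cC,D)$ taking the highest weight vector to $v$. Over the Lie algebra of $U^-$, the module $V(\lambda)$ is defined by the relations $e_{-\gamma}^{(\lambda,\gamma^\vee)+1}=0$ on its generator, for $\gamma$ simple. For $\gamma\ne\alpha$ these hold for $v$, which is a highest weight vector for $L$. The remaining condition is $\deg_\partial v\le(\lambda,\alpha^\vee)=-t-(\mu(v),\alpha^\vee)$.
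\end{proof}

We use the same letter for $v$ and for its extension with $t=t(v)$.

\subsection{Long roots}\label{ssec:long}

Suppose that $\alpha$ is long. Then $\cC=\cC_0=\prod\cC_\beta\subset\PP\fg_1$, where $\cC_\beta$ is the cominuscule variety given by the node $\beta$ in the diagram of $L$ (\cite{LM03}). The open cell of $\cC_\beta$ is an abelian nilradical $\mathfrak n_\beta$. Let $\gamma_{\beta,1}=\beta,\dots,\gamma_{\beta,r_\beta}$ be Harish-Chandra's strongly orthogonal roots: each is the lowest root of $\mathfrak n_\beta$ orthogonal to the previous ones. They all have the length of $\beta$. Put
\[
\mu_{\beta,j}:=\gamma_{\beta,1}+\dots+\gamma_{\beta,j},\qquad u_{\beta,j}:=s_{\gamma_{\beta,1}}\cdots s_{\gamma_{\beta,j}}.
\]
Then $u_{\beta,j}\varpi_\beta=\varpi_\beta-\mu_{\beta,j}$ and $(\mu_{\beta,j},\alpha^\vee)=-j$. For $j\ge1$ we also have $(\mu_{\beta,j},\beta^\vee)=2$.

Let $L'$ be the Levi factor of the stabilizer of $\ell$ in $L$. By Schmid's theorem (\cite{Sch69}), $\CC[\mathfrak n_\beta]$ is multiplicity free under $L'$, and $\CC[\mathfrak n_\beta]^{U\cap L'}$ is a polynomial ring on elements $\varphi_{\beta,j}$ of degree $j$ and weight $-\mu_{\beta,j}$, for $1\le j\le r_\beta$. The computation of $I$ in the next proof is a case of Littelmann's results on double cones (\cite{Lit94}).

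\begin{proposition}\label{prop:long}
The ring $S^U$ is a polynomial ring on $w^2$ and sections $v_{\beta,j}$, $0\le j\le r_\beta$, of class $D_{\beta,j}$ with $\mu(v_{\beta,j})=\mu_{\beta,j}$. All of them have depth zero.
\end{proposition}

\begin{proof}
The Pl\"ucker coordinate of $\cC_\beta$ of extremal weight $\varpi_\beta-\mu_{\beta,j}$ has $L'$-dominant weight. Hence it is a highest weight vector for $L'$, and on $\mathfrak n_\beta$ it equals $\varphi_{\beta,j}$ up to a scalar. So the function $\varphi_{\beta,j}(n_2-n_1)$ on $\mathfrak n_\beta\times\mathfrak n_\beta$ has a simple pole along each component of $h_\beta=0$. We obtain sections
\[
v_{\beta,0}:=h_\beta,\qquad v_{\beta,j}:=h_\beta\,\varphi_{\beta,j}(n_2-n_1)
\]
of $H_\beta$ on $\cC\times\cC$. A $(U\cap L)$-invariant function on the open cell depends only on the differences $n_2-n_1$. By Schmid's theorem, every eigenvector in $I$ is therefore a combination of monomials in the $v_{\beta,j}$, in which only the $h_\beta$ may have negative exponents. The weight of such a monomial pairs with $\beta^\vee$ to twice the exponent of $h_\beta$. By dominance this exponent is nonnegative. So $I$ is the polynomial ring on the $v_{\beta,j}$.

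The unipotent radical of $P_\alpha^-$ acts trivially on $\fg_1\subset T_oX$, so $\partial=0$ and $t(v_{\beta,j})=j$. Thus $\tS^U=\CC[w,v_{\beta,j}]$. Since $\varphi_{\beta,j}$ has degree $j$, the involution $\iota$ fixes $v_{\beta,j}$. It changes the sign of $w$.
\end{proof}

\subsection{Short roots}\label{ssec:short}

Suppose that $X=\SG(k,2n)$ with $2\le k\le n-1$, or $X=F_4/P_3$. Then
\[
\fg_1=\mathsf A\otimes\mathsf B,\qquad\fg_2=\Sym^2\mathsf A\otimes\mathsf Q,\qquad\mathsf Q\subset\wedge^2\mathsf B .
\]
In the symplectic case, $\mathsf A$ and $\mathsf B$ are the standard modules of $\SL_k$ and $\mathrm{Sp}_{2n-2k}$, and $\mathsf Q$ is the invariant line. For $F_4/P_3$ they are the standard modules of $\SL_2$ and $\SL_3$, and $\mathsf Q=\wedge^2\mathsf B$. By \cite[Proposition 3.2.1]{HM05} and \cite{HM04}, the cone over $\cC$ consists of the vectors
\[
\ba\otimes\bb+\ba^2\otimes\bq,\qquad\ba\in\mathsf A,\ \bb\in\mathsf B,\ \bq\in\mathsf Q,
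\]
with the extra condition $\bb\wedge\bq=0$ for $F_4/P_3$. So the Cox ring of $\cC$ is the coordinate ring of the variety of such triples, where $\ba,\bb,\bq$ have degrees $(1,0),(0,1),(-1,1)$. The bracket $\fg_{-1}\otimes\fg_2\to\fg_1$ is a nonzero multiple of the contraction. Hence $\phi\otimes\psi\in\fg_{-1}$ fixes $\ba$ and $\bq$, and adds $\phi(\ba)\,\psi\lrcorner\bq$ to $\bb$.

Subscripts $1,2$ refer to the factors of $\cC\times\cC$. Superscripts denote coordinates in weight bases, starting with the $(U\cap L)$-invariant coordinate. Thus $\partial\ba_i=\partial\bq_i=0$ and $\partial\bb_i^j=\ba_i^1\bq_i^{1j}$. Put
\[
a_i:=\ba_i^1,\qquad b_i:=\bb_i^1,\qquad y:=(\ba_1\wedge\ba_2)^{12},\qquad x:=(\bb_1\wedge\bb_2)^{12}.
\]
Then $h_-=a_1a_2$, $h_+=b_1b_2$, $\mu(y)=\beta_-$ and $\mu(x)=\beta_+$. Let $J\supset I$ be the ring of $(U\cap L)$-invariants in the Cox ring of $\cC\times\cC$. By the classical first fundamental theorems for covariants, it is generated by $a_i,b_i,y,x$ and the following elements.

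\textsf{Symplectic case.} We add the coordinate $q_i$ of $\bq_i$ and the symplectic pairing $p$ of $\bb_1$ and $\bb_2$. When $k=n-1$ we have $x=p$, and we discard $x$. The generators are algebraically independent. All except $p$ are killed by $\partial$, and $\deg_\partial p=1$. We have $\mu(q_i)=\epsilon_k+\epsilon_{k+1}$ and $\mu(p)=2\epsilon_{k+1}$.

\textsf{The case $F_4/P_3$.} We add
\[
q_i:=\bq_i^{12},\qquad z:=\bq_1^{12}\bq_2^{13}-\bq_1^{13}\bq_2^{12},\qquad p_1:=\bb_1\wedge\bq_2,\qquad p_2:=\bb_2\wedge\bq_1 .
\]
Here $\mu(q_i)=\alpha_2+\alpha_3$, $\mu(z)=\alpha_1+2\alpha_2+2\alpha_3$ and $\mu(p_i)=\alpha_1+2\alpha_2+\alpha_3$. Direct computation gives
\begin{equation}\label{eqn:rel}
xz=p_1q_1b_2+p_2q_2b_1,\qquad\partial x=a_2q_2b_1-a_1q_1b_2,\qquad\partial p_1=-a_1z,\qquad\partial p_2=a_2z .
\end{equation}
The other generators are killed by $\partial$, and so is $g:=a_2p_1+a_1p_2$.

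Lemma \ref{lem:rees} now gives the classes and weights in Table \ref{tbl}. Every entry is $\iota$-invariant, so it lies in $S^U$.

\begin{table}[ht]
\begin{tabular}{c|c|c|c|c}
section&class&depth&weight, $\SG(k,2n)$&weight, $F_4/P_3$\\\hline
$w^2$&$T$&0&$2\varpi_k$&$2\varpi_3$\\
$a_1a_2$&$H_-$&0&$2\varpi_{k-1}$&$2\varpi_4$\\
$b_1b_2$&$H_+$&0&$2\varpi_{k+1}$&$2\varpi_2$\\
$y$&$D_{-,1}$&0&$\varpi_{k-2}$&$0$\\
$x$&$D_{+,1}$&0&$\varpi_{k+2}$&$\varpi_1+\varpi_3$\\
$p$&$D_{+,1}$&0&$\varpi_k$&--\\
$a_1q_1b_2+a_2q_2b_1$&$H_+$&1&$\varpi_{k-1}+\varpi_{k+1}$&$\varpi_1+\varpi_2+\varpi_4$\\
$q_1q_2$&$E$&2&$0$&$2\varpi_1$\\
$a_2p_1-a_1p_2$&$D_{+,1}$&1&--&$\varpi_3+\varpi_4$\\
$g$&$D_{+,2}$&1&--&$\varpi_4$\\
$p_1p_2$&$F$&2&--&$2\varpi_3$
\end{tabular}
\medskip
\caption{Here $\varpi_0=0$, and $x$ is omitted for $\SG(n-1,2n)$.}\label{tbl}
\end{table}

\begin{proposition}\label{prop:short}
The ring $\tS$ is finite over the subring $S_0$ generated by the $G$-modules of the sections in Table \ref{tbl}. The depth zero part of $S^U$ is generated by the entries of depth zero.
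\end{proposition}

\begin{proof}
We claim that the Rees algebra of $J$ is generated by $w$ and the elements named above, including $g$, each placed in its degree $\deg_\partial$. This is clear in the symplectic case. For $F_4/P_3$, let $J'$ be the subalgebra they generate. It agrees with the Rees algebra after inverting $w$. So it suffices to show that $J'/wJ'\to\mathrm{gr}\,J$ is injective. In $J'$ we have $a_2p_1+a_1p_2=wg$. Hence $J'/wJ'$ is a quotient of
\[
\CC[a_i,b_i,q_i,p_i,x,y,z,g]/(a_2p_1+a_1p_2,\ xz-p_1q_1b_2-p_2q_2b_1).
\]
This ring is a domain of dimension $10$, since $A[x,z]/(xz-c)$ is a domain for any domain $A$ and any $0\neq c\in A$. Its image in the graded domain $\mathrm{gr}\,J$ contains a nonzero element of degree one and the nine elements $a_i,b_i,q_i,y,z,g$ of degree zero. These nine are algebraically independent: in the free coordinates $\ba_i,\bb_i,\bq_i^{12},\bq_i^{13}$ on $b_1b_2\ne0$, this is evident for the first eight, and only $g$ involves $\bb_2^3$. So the image has dimension $10$, which proves the claim.

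The ring $\tS^U$ is spanned by the monomials which have the same degree on the two factors. The difference of the two degrees is $(1,0)$ for $a_1$ and $p_1$, $(0,1)$ for $b_1$, and $(-1,1)$ for $q_1$. It has the opposite value for the subscript $2$, and is zero for the other generators. Therefore $\tS^U$ is generated by
\[
w,\ y,\ x,\ a_1a_2,\ b_1b_2,\ q_1q_2,\ a_1q_1b_2,\ a_2q_2b_1,
\]
together with $p$ in the symplectic case, and with
\[
z,\ g,\ a_2p_1,\ a_1p_2,\ p_1p_2,\ p_1q_1b_2,\ p_2q_2b_1
\]
for $F_4/P_3$. The depth is the degree in $\bq_1,\bq_2$, so the second assertion follows.

Each of these generators is integral over $S_0$. This is clear for $w$. The element $z^2$ is the discriminant of the product of the binary linear forms with coefficients $(\bq_i^{12},\bq_i^{13})$, and the coefficients of this product lie in the module of $q_1q_2$. For each of the pairs $\{a_1q_1b_2,a_2q_2b_1\}$, $\{a_2p_1,a_1p_2\}$ and $\{p_1q_1b_2,p_2q_2b_1\}$, the product lies in $S_0$. The three sums are an entry of the table, $wg$ and $xz$, so they are integral.

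The integral closure of $S_0$ in $\tS$ is $G$-stable, and the $G$-modules of these finitely many elements generate $\tS$. Hence $\tS$ is finite over $S_0$.
\end{proof}

\section{Cox ring}\label{sec:cox}

We extend a section from $\Delta$ in two ways, once with poles along the $H_\beta$ and once with poles along $T$, and then compare the results. The second extension records a conic by its two principal parts. This idea is borrowed from the factorization property of Zastava spaces (\cite{BFGM02}).

\begin{lemma}\label{lem:retract}
There is a $U^\alpha$-invariant and $L$-equivariant retraction $\varrho:\cM\setminus T\to\Delta_o$.
\end{lemma}

\begin{proof}
Let $f:C\to X$ lie outside $T$, and let $c_1,c_2$ be the zeros of $f^*w$. The trivial bundle $\omega_C(c_1+c_2)$ has a unique section with residue one at $c_i$. Write it as $d\zeta/\zeta$ for a formal coordinate $\zeta$ at $c_i$, which is unique up to a scalar. Near $c_i$ we have $f=u(\zeta)o$ with $u\in U^\alpha((\zeta))$. By induction on the central series of $U^\alpha$, there is a unique factorization
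\[
u=u_+u_-,\qquad u_+\in U^\alpha[[\zeta]],\quad u_-\in U^\alpha[\zeta^{-1}],\quad u_-(\infty)=1 .
\]
Consider the map $\PP^1\to X$ given by $u_-(\zeta)o$. Near $\zeta=0$ it equals $u_+^{-1}f$, and $w$ is $U^\alpha$-invariant. So the pull-back of $w$ has a simple zero at $0$ and no other zero. The map is thus a line $\ell_i$ through $o$. Put $\varrho(f):=\ell_1\cup\ell_2$.

The construction works in families, \'etale locally on the base, and the tangent direction of $\ell_i$ is the coefficient of $\zeta^{-1}$ in $\log u_-$. Hence $\varrho$ is a morphism. Invariance and equivariance follow from the uniqueness of the factorization. If $f\in\Delta_o$, then $\zeta$ is the coordinate on the component of $c_i$ with its pole at the node. In that case $u=u_-$ and $\varrho(f)=f$.
\end{proof}

\begin{proposition}\label{prop:lift}
Every $B$-eigenvector $s\in S$ of depth at most one is the restriction of a $B$-eigenvector in $R$. In the cases of Section \ref{ssec:short}, the same holds in depth two.
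\end{proposition}

\begin{proof}
Let $s$ have class $D$ and weight $\lambda$, and put $h:=\prod h_\beta$. By Lemma \ref{lem:chart}, $h^ms$ is in the image of $R$ for some $m$. By complete reducibility it is the image of a $B$-eigenvector. So $s$ extends to an eigenvector $s_1\in R^U[h^{-1}]$.

The restriction map from $\Pic(\cM\setminus T)=\Pic(\cM)/2\ZZ W$ to $\Pic(\Delta_o)$ is injective. Indeed, the $H_\beta$ are independent on $\cC\times\cC$, and the automorphism of $\xi_0$ acts on $W$ by $-1$. Therefore $\varrho^*(D|_{\Delta_o})\cong D|_{\cM\setminus T}$, and we obtain a section $s_2:=\varrho^*(s|_{\Delta_o})$ of $D$ on $\cM\setminus T$. Its divisor is $B$-stable and the units on $\cM\setminus T$ are constant. So $s_2$ is an eigenvector in $R^U[s_T^{-1}]$. After scaling it agrees with $s$ on $\Delta_o$, and hence on $U^\alpha\Delta_o=\Delta\setminus T$.

Now $s_1-s_2=\delta s'$ with $s'\in R^U[h^{-1},s_T^{-1}]$. If $s'\ne0$, then it has weight $\lambda$ and its depth is two less than that of $s$. Depths are nonnegative. So if $s$ has depth at most one, then $s'=0$ and $s_1\in R[h^{-1}]\cap R[s_T^{-1}]=R$.

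Suppose that $s$ has depth two, in a case of Section \ref{ssec:short}. The depth zero part of $R^U$ injects into $S^U$, because $\delta$ has depth two. By Proposition \ref{prop:short} and the previous paragraph, it is generated by $s_T$, $h_\pm$ and the extensions of $y,x,p$ (where present). So $s'$ is a combination of monomials of weight $\lambda$ in these, with $s_T$ and $h_\pm$ inverted. By Table \ref{tbl}, the exponent of $h_\pm$ in such a monomial is $(\lambda,\beta_\pm^\vee)/2\ge0$. Thus $s'\in R[s_T^{-1}]$, and again $s_1\in R[h^{-1}]\cap R[s_T^{-1}]=R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cox}]
By Proposition \ref{prop:lift}, the sections in Proposition \ref{prop:long} and in Table \ref{tbl} extend to highest weight vectors in $R$. Let $R_0\subset R$ be generated by $\delta$ and the irreducible modules that they span. The degree with respect to an ample divisor is a discrete nonnegative grading of $R$ in which $\delta$ has positive degree.

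If $\alpha$ is long, then $R_0$ surjects onto $S$, so $R=R_0+\delta R$. Induction on the degree gives $R=R_0$. In the same way, $R^U$ is generated by $\delta$ and the extensions. They are algebraically independent, because the extensions are so modulo $\delta$.

In Item (2), $R/\delta R\subset\tS$ is a finite $R_0$-module by Proposition \ref{prop:short}. The same induction shows that $R$ is a finite $R_0$-module.

In both cases $R$ is finitely generated, so $\bM$ is a Mori dream space (\cite[Proposition 2.9]{HK00}). The normal variety $\bM(D)$ is finite over $\mathrm{Proj}\bigoplus_m(R_0)_{mD}$, and its function field is algebraically closed in $\CC(\bM)$. This gives the last assertion.
\end{proof}

\begin{remark}
For a long root, the fact that $R^U$ is a polynomial ring can also be deduced from sphericity (\cite{KP26}) and Brion's work on Cox rings of spherical varieties (\cite{Bri07}). What we need below is the list of its generators.
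\end{remark}

\section{Mori's program}\label{sec:mori}

In this section we prove Theorem \ref{thm:main}. The basis and the class of $\Delta$ were given in Proposition \ref{prop:pic}. Until Section \ref{ssec:F4P4} we assume $X\ne F_4/P_4$.

\subsection{Orbit cones}

For a point $\xi$ of $\mathrm{Spec}\,R$ or of $\cM$, the \emph{orbit cone} $\Gamma_\xi$ is spanned by the classes which have a section not vanishing at $\xi$. We use the following standard facts (\cite{HK00}, \cite[Chapter 3]{ADHL15}). Faces of orbit cones are orbit cones. The cones $\bigcap_{\Gamma_\xi\ni D}\Gamma_\xi$, for $D$ effective, form a fan whose maximal cones are the Mori chambers. Consequently the chambers are the regions cut out by the orbit cones of positive codimension.

Let $\cA$ be the set of classes of the generators of $R_0$. Since $R$ is integral over $R_0$, the cone $\Gamma_\xi$ is spanned by the classes of those generating modules which do not vanish at $\xi$. In particular $\cA$ spans $\Eff(\bM)$.

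\begin{lemma}\label{lem:join}
Let $\psi$ be a linear form which is negative on $\Delta$ and nonnegative on $\cA\setminus\{\Delta\}$. If $\psi(D)=0$ and $c>0$, then every chamber containing $D+c\Delta$ contains $D$ and $\Delta$.
\end{lemma}

\begin{proof}
It suffices to prove this for orbit cones. In any expression of $D+c\Delta$ as a nonnegative combination of $\cA$, the coefficient of $\Delta$ is at least $c$, as one sees by applying $\psi$.
\end{proof}

\subsection{Long root case}

For $j=(j_\beta)$ with $0\le j_\beta\le r_\beta$, put $|j|:=\sum m_\beta j_\beta$. The roots $\gamma_{\beta,i}$ are mutually orthogonal, their span does not contain $\alpha$, and $4\cos^2\angle(\alpha,\gamma_{\beta,i})=m_\beta$. By Bessel's inequality, $|j|\le3$. Moreover
\begin{equation}\label{eqn:W}
\Delta+\sum m_\beta D_{\beta,j_\beta}=(4-|j|)W .
\end{equation}
Take $j=(r_\beta)$. It follows that $\Eff(\bM)=\cone{\Delta,D_{\beta,r_\beta}:\beta\in N}$. It also follows that each effective class outside $\Omega$ has the form $D+c\Delta$, where $c>0$, $D\in\Omega$ and some $d_\beta(D)$ is zero.

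\textsf{Step 1. The hyperplanes are walls.} Consider the torus fixed point $\xi_j:=(\ell,\prod_\beta u_{\beta,j_\beta}\ell)$ of $\tD$. The sections $w^2$ and $v_{\beta,j_\beta}$ do not vanish there, by the description of $\varphi_{\beta,j_\beta}$ as a Pl\"ucker coordinate. For $i>j_\beta$, the fiber of $D_{\beta,i}$ at $\xi_j$ has weight $\chi(D_{\beta,i})-\mu_{\beta,j_\beta}$. This is strictly higher than the weight of $v_{\beta,i}$, so the whole module of $v_{\beta,i}$ vanishes at $\xi_j$. Therefore
\[
\Gamma_{\xi_j}=\cone{T,D_{\beta,j_\beta}:\beta\in N}.
\]
In particular $\Omega$ is an orbit cone. So is the facet $\cone{D_{\beta,j_\beta}:\beta\in N}$, which is the intersection of $\Omega$ with the hyperplane $t=\sum j_\beta d_\beta$.

\textsf{Step 2. There are no other walls inside $\Omega$.} On the interior of $\Omega$ all $d_\beta$ are positive. So an orbit cone meeting this interior contains some $D_{\beta,j_\beta}$ for every $\beta$. These classes span the hyperplane $t=\sum j_\beta d_\beta$. By \eqref{eqn:W}, that hyperplane contains no other element of $\cA$. If the orbit cone has positive codimension, it is therefore one of the facets in Step 1.

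\textsf{Step 3. The chambers outside $\Omega$.} Let $\kappa\not\subset\Omega$ be a chamber. Since $\Omega$ is a convex union of cones of the fan, $\kappa':=\kappa\cap\Omega$ is a proper face of $\kappa$. Lemma \ref{lem:join}, applied with the forms $d_\beta$, gives $\kappa=\kappa'+\cone\Delta$. So $\kappa'$ is a facet of $\kappa$. It lies in a facet of $\Omega$ separating $\Omega$ from $\Delta$, that is, in some $\{d_\beta=0\}$. Conversely, a facet on which $d_\beta$ vanishes has effective classes on both sides. It thus bounds a chamber outside $\Omega$, which must be its join with $\Delta$. This proves Item (1) for long roots.\qed

\begin{remark}
The walls have a geometric meaning. Let $\Theta$ consist of $\alpha$ and the supports of the $\mu_{\beta,j_\beta}$. By inspection of the diagrams, $L_\Theta o$ is a line, a plane, a quadric or an adjoint variety, according as $|j|=0,1,2,3$. Also $\mu_{\beta,i}\notin\ZZ\Theta$ for $i>j_\beta$. By Lemma \ref{lem:support} and Step 1, the locus of conics in translates of $L_\Theta o$ lies in the stable base locus of $D\in\Omega$ exactly when $t>\sum j_\beta d_\beta$.
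\end{remark}

\subsection{Symplectic Grassmannians and $F_4/P_3$}

The effective cones are as stated, since $T=\Delta+2D_{-,1}+E$ and $D_{+,1}=D_{-,1}+E$, and since $E=\Delta+2D_{+,2}$ for $F_4/P_3$. Their faces are orbit cones. Every orbit cone of positive codimension is spanned by at most two elements of $\cA$. It remains to decide which of these cones occur.

\textsf{Step 1. Walls not containing $\Delta$.} Let $Z\subset\cC\times\cC$ be $P_\alpha^-$-stable. If an entry of Table \ref{tbl} vanishes on $Z$, then it vanishes on $U^\alpha Z$, which is dense in $GZ$. So its whole module vanishes on $Z$. Each locus below is $P^-_\alpha$-stable, and evaluating the entries of the table shows that it has a point with the indicated orbit cone.
\begin{center}
\begin{tabular}{l|l}
$\bq_1,\bq_2$ nonzero and proportional&$\cone{T,D_{-,1},E}$\\
the diagonal&$\cone{T,H_-,E}$\\
$\bq_1=\bq_2=0$, $\bb_1\wedge\bb_2=0$&$\cone{T,D_{-,1},H_+}$\\
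$\bq_1=0$, $\ba_1\wedge\ba_2=0$&$\cone{T,H_-,D_{+,r_+}}$\\
$\ba_1=\ba_2$, $p_1+p_2=0$ (for $F_4/P_3$ only)&$\cone{T,H_-,F,E}$
\end{tabular}
\end{center}
In the last row, stability holds because $(\psi\lrcorner\bq_1)\wedge\bq_2+(\psi\lrcorner\bq_2)\wedge\bq_1=\psi\lrcorner(\bq_1\wedge\bq_2)=0$. A suitable point is obtained from general $\bb_i,\bq_i$ by rescaling $\bq_1$.

We have $H_+=H_-+E$, $D_{+,1}=D_{-,1}+E$ and $2D_{+,1}=H_-+F$. So the proper faces of these cones and of $\Eff(\bM)$ cover all the asserted walls that do not contain $\Delta$.

\textsf{Step 2. Walls containing $\Delta$.} By Lemma \ref{lem:support} with $\Theta=\{\alpha\}$, a smooth double cover of $\ell$ has orbit cone $\cone{\Delta,H_-,H_+}$. This gives $\cone{\Delta,H_\pm}$.

Next take $\Theta=\{\alpha_k,\dots,\alpha_n\}$ in the symplectic case and $\Theta=\{\alpha_2,\alpha_3\}$ for $F_4/P_3$. Then $L_\Theta o$ is a projective space. By Lemma \ref{lem:support}, the generating modules of classes $D_{-,1}$, $D_{+,2}$ and $F$ (where present) vanish on $\cM_\Theta$. The module of class $E$ has highest weight orthogonal to $\Theta$, so it restricts to the span of one section $e$. On the irreducible divisor $\Delta\cap\cM_\Theta$ the section $e=q_1q_2$ is not identically zero. It vanishes at a point where $\bq_1=\bq_2=0$ and $p\neq0$ (respectively $x\ne0$). Hence $\{e=0\}$ has a nearby point outside $\Delta$. Its orbit cone is $\cone{\Delta,H_-,D_{+,1}}$, which gives $\cone{\Delta,D_{+,1}}$.

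Finally, suppose that $T+c\Delta$ with $c>0$ is interior to a chamber. For small $\epsilon>0$, this chamber contains $T+2\epsilon H_-+c\Delta$ and $T+\epsilon E+c\Delta$. Apply Lemma \ref{lem:join} with $\psi=d_+$ and with $\psi=d_-+d_+$. The chamber then contains $\Delta$ and
\[
(T+2\epsilon H_-)+(T+\epsilon E)=2T+\epsilon(H_-+H_+).
\]
The last class is ample, so the chamber is the nef cone. This is impossible because $\Delta\notin\Gamma_{\xi_0}=\cone{T,H_-,H_+}$. So $\cone{\Delta,T}$ is a wall. Item (2) follows.

\textsf{Step 3. The three omitted cones.} Let $X=F_4/P_3$. The coordinates of
\[
\bb_1\otimes\bb_2,\qquad\bq_1\otimes\bq_2,\qquad\bb_1\wedge\bb_2,\qquad p_1\ba_2,\qquad p_1\ba_2+p_2\ba_1
\]
span $L$-modules. They extend to $U^\alpha$-invariant sections of $H_+$, $E$, $D_{+,1}$, $D_{+,1}$ and $D_{+,2}$ on $\tD$, because their highest weight vectors do. Let $\mathfrak a\subset\tS$ be the ideal generated by all sections of $E$ and of $D_{+,1}$. We claim that the product of $p_1p_2$ with any entry of Table \ref{tbl} of class $T$, $D_{-,1}$ or $H_+$ lies in $\mathfrak a$. It suffices to give identities on $\cC\times\cC$ between sections of the same class.
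\begin{itemize}
\item By definition, $w^2p_1p_2$ is bilinear in $\bb_1\otimes\bb_2$ and $\bq_1\otimes\bq_2$. Here $T+F=H_++E$.
\item We have $p_1p_2\,\ba_1\wedge\ba_2=(p_1\ba_2+p_2\ba_1)\wedge p_1\ba_2$. Here $D_{-,1}+F=D_{+,2}+D_{+,1}$.
\item View $\bq_i$ as a linear form on $\mathsf B$. Then $p_1\bb_2=\bq_2\lrcorner(\bb_1\wedge\bb_2)$ and $p_2\bb_1=-\bq_1\lrcorner(\bb_1\wedge\bb_2)$. So $b_1b_2p_1p_2$ is linear in $\bq_1\otimes\bq_2$ and quadratic in $\bb_1\wedge\bb_2$. Here $H_++F=E+2D_{+,1}$.
\item We have $a_1q_1b_2\,p_1p_2=(a_1p_2)(p_1q_1b_2)$, and likewise with the subscripts exchanged.
\end{itemize}

Suppose that $\Gamma_\xi=\cone{F,D}$ with $D\in\{T,H_+,D_{-,1}\}$. This cone contains none of $\Delta$, $E$, $D_{+,1}$. So $\delta(\xi)=0$. Since $\tS$ is finite over $R/\delta R$, the point $\xi$ lifts to a point of $\mathrm{Spec}\,\tS$ with the same orbit cone. The ideal $\mathfrak a$ vanishes on the $G$-orbit of this lift. But at a general point of that orbit, $p_1p_2$ and some entry of class $D$ are both nonzero. This contradicts the claim, and Item (3) follows.

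In both cases the number of regions can be read from Figure \ref{fig}.\qed

\subsection{The case $F_4/P_4$}\label{ssec:F4P4}

Here $X$ is a general hyperplane section of the Cayley plane $Y=E_6/P_1\subset\PP^{26}$, and $\dim\bM=34$. We recall some facts from \cite[Chapter IV]{Zak93} and \cite{LM03}. The secant variety of $Y$ is a cubic hypersurface whose partial derivatives cut out $Y$. Its Gauss map has image $Y^\vee=E_6/P_6$, and the closures of the fibers are $\PP^9$'s which meet $Y$ in smooth quadrics. They form a rank $10$ bundle $\cE$ on $Y^\vee$, and the partial derivatives give a nondegenerate quadratic form on $\cE$ with values in $\cO_{Y^\vee}(-1)$. The planes in $Y$ form the $29$-dimensional variety $E_6/P_4$. Each plane lies in a two-dimensional family of the quadrics.

By biduality, a hyperplane containing a fiber of $\cE$ is a point of a tangent space of $Y^\vee$, so it lies on the secant cubic of $Y^\vee$. Our general hyperplane therefore cuts out a rank $9$ subbundle $\cE'$, on which the form has rank at least $8$. Let $\bG:=\Gr(3,\cE')$. Let $\bH$ be the Hilbert scheme of conics in $X$, which is smooth and irreducible (\cite{KP26}).

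If the plane of a conic is not in $Y$, then the partial derivatives restrict on it to multiples of one quadric. So the plane lies in exactly one fiber of $\cE$. Hence $\bM$, $\bH$ and $\bG$ share the open set of reduced conics whose plane is not in $Y$. Its complement has codimension at least two in each of them. Indeed, double covers of lines form a family of dimension $23+2$, conics in planes of $X$ form a family of dimension $26+5$, and the planes on which the form has rank at most one have codimension three in $\bG$. So $\bH$ and $\bG$ are small modifications of $\bM$, which has Picard number two.

Write $H=H_{\alpha_3}$, so that $\Delta=2T-H$ and $P=H-\frac12T$. The discriminant of the form gives $\Delta=2P-3\cO_{Y^\vee}(1)$, and hence $\cO_{Y^\vee}(1)=H-T$.

On $\bM$, the classes $T$ and $H$ are semiample. They are trivial on $\Delta_o$ and on the double covers of a line, respectively. On $\bG$, the classes $P$ and $H-T$ are semiample, and neither is ample by the facts above. So the two nef cones are $\cone{T,H}$ and $\cone{P,H-T}$. On $\bH$, the Chow form and the plane of a conic show that $H$ and $P$ are semiample, so its nef cone is the intermediate cone $\cone{H,P}$.

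The class $H-T$ is not big. The class $T$ is big and contracts $\Delta$. Thus $\bM$ is a Mori dream space with chambers $\cone{\Delta,T}$, $\cone{T,H}$, $\cone{H,P}$ and $\cone{P,H-T}$. This is Item (1) with $r_{\alpha_3}=2$, and the proof of Theorem \ref{thm:main} is complete.\qed

\section{Applications}\label{sec:app}

\begin{proof}[Proof of Theorem \ref{thm:Gr}]
Here $\cC=\PP^{k-1}\times\PP^{\dim V-k-1}$, so $(r_\beta)=(1,1)$ and Theorem \ref{thm:main} gives the five chambers in $\Omega$. If $c>0$, then some $d_\beta(D')$ is zero. By Theorem \ref{thm:cox} and the proof of Lemma \ref{lem:join}, every section of $mD$ is then divisible by $\delta^{mc}$. So $\bM(D)=\bM(D')$.

Let $\bG$ be the bundle in Item (5). The planes on which the Pl\"ucker quadric of $\Gr(2,\cS_{k+2}/\cS_{k-2})$ has rank at least two form an open subset whose complement has codimension three. It is isomorphic to the open subset of $\bM$ where the kernel and the span have dimensions $k-2$ and $k+2$. The other points of $\bM$ are maps into planes of $\Gr(k,V)$. These form two loci, of codimensions $k-1\ge2$ and $\dim V-k-1\ge2$. So $\bG$ is a small modification of $\bM$.

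The maps attached to $T$, $H_{\sigma_{1,1}}$, $H_{\sigma_2}$ are morphisms on $\bM$. Those attached to $P$, $\Dunb$, $D_{\deg}$ are morphisms on $\bG$. By the definitions of these classes in \cite{CC10}, each $\phi_\rho$ pulls the hyperplane class back to the class $\rho$. Hence $\Omega$ is movable, and $\bM(\rho)$ is the normalized image of $\phi_\rho$. All the rays of $\kappa$ are semiample on a common small modification. There the morphism defined by $D'$ is the Stein factorization of the product of the morphisms defined by the rays. This proves the first assertion.

To identify a birational model, it now suffices to exhibit a normal projective variety birational to $\bM$ on which $\prod_{\rho\subset\kappa}\phi_\rho$ is a finite morphism.

\textsf{Item (1).} The model of $\cone{H_{\sigma_{1,1}},H_{\sigma_2}}$ is the normalized Chow variety (\cite[Proposition 3.7]{CC10}). The Hilbert scheme is smooth, and a conic is determined by its cycle and its plane.

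\textsf{Item (2).} A general conic with span $V'$ consists of the kernels of the maps $V'\to\CC^2$, $v\mapsto A(v)e$, for $[e]\in\PP^1$. Here $A$ is a $2\times2$ matrix of linear forms on $V'$, unique up to row and column operations. The quadric swept out by the conic is $\det A=0$. The determinant is a finite morphism on the moduli space of semistable Kronecker modules (\cite[Section 4.4]{CM17}).

\textsf{Items (3), (4).} The model in (3) maps equivariantly to $\Gr(k+2,V)$, so it is a homogeneous bundle. Its fiber over $V'$ is the normalized image of $\phi_{H_{\sigma_2}}\times\phi_P$ on the space of conics in $\Gr(k,V')$. This is $\widetilde\bG$ by \cite[Theorem 1.1(7)]{CM17}. Item (4) follows from the isomorphism $\Gr(k,V)\cong\Gr(\dim V-k,V^*)$.

\textsf{Items (5), (6).} The plane, the kernel and the span together embed $\bG$. The projections of $\bG$ to the flag variety and to the two Grassmannians are surjective with connected fibers.
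\end{proof}

\end{document}
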